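# Large p-groups on curves, without the classification of doubly transitive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the theorem of Giulietti–Korchmáros and Tafazolian on curves in odd characteristic whose automorphism group fixes no point, but has a point stabilizer containing a $p$-group of order at least $pg/(p-1)$. The proof covers both strict inequality and equality, and uses no classification theorem for finite groups.

## 1. Introduction

Let $k$ be algebraically closed of odd characteristic $p$. Curves are smooth and projective, and an equation denotes its smooth model. The *classical curves* are:

- the hyperelliptic curves $y^2=x^n-x$, with $n=p^a\ge5$;
- the Hermitian curves $y^r+y=x^{r+1}$, with $r=p^a\ge3$;
- the Ree curves $y^n-y=x^{n_0}(x^n-x)$, $z^n-z=x^{2n_0}(x^n-x)$, with $p=3$, $n=3n_0^2$, $n_0=3^a\ge1$.

**Theorem A.** *Let $X$ have genus $g\ge2$. Suppose that $G=\operatorname{Aut}(X)$ fixes no point, and that a stabilizer $G_P$ contains a $p$-subgroup $S$ with $|S|\ge\frac p{p-1}g$. Then $X$ is classical, or equality holds and $X$ is one of:*

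1. *$y^p-y=x+c/x$ with $c\in k^*$, ordinary of genus $p-1$;*
2. *$y^3=x^p-x$ with $p\equiv2\pmod3$, of genus $p-1$ and $p$-rank zero;*
3. *$y^3-y=c\left(x+\frac1{x^3-x}\right)$ with $p=3$ and $c\in k^*$, ordinary of genus $6$, with $|S|=9$.*

*Conversely, each curve in (1)–(3) realizes equality for a $p$-subgroup fixing a point, and its automorphism group fixes no point.*

### Previous proofs

The case of strict inequality is due to Giulietti and Korchmáros [GK]. Their proof runs through the Kantor–O'Nan–Seitz classification of doubly transitive groups with cyclic two-point stabilizer [KOS]. It also uses the subgroup structure and Schur multipliers of the unitary and Ree groups.

Theorem A is due to Tafazolian [T, Theorem 1.1]. He quotes [GK] for strict inequality. For equality he goes through the list of [KOS] again, and also uses the extra-automorphism theorem of [BCPS] and Dickson's classification. The related classification [T2] depends on the classification of finite simple groups. I know of no other proof.

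### What is new

The statement is known; the proof is new. It uses none of the results just listed, including [GK], and it never identifies $G$. Section 2 reduces Theorem A to the following statement, which also contains the list in [T, Theorem 1.2].

**Theorem B.** *Let $X$ have genus $g\ge2$, and let $G\le\operatorname{Aut}(X)$ move a point $P$. Suppose that the Sylow $p$-subgroup $S$ of $G_P$ has order $q>g$ and acts freely on $X\setminus\{P\}$. Then $X$ is classical, or $X$ is $y^3=x^q-x$ with $3\mid q+1$.*

The idea is to use functions whose zeros and poles lie in the orbit of $P$. They give a model over a finite field whose zeta function we can compute. Integrality of one eigenvalue multiplicity leaves only the Hermitian and Ree parameters.

Section 6 is optional. It shows that if [GK] is quoted, as in [T], a few paragraphs replace everything after Lemma 2.

Several ideas are borrowed. The dichotomy in Section 2 is Stichtenoth's [St], and the normal form there follows [T]. Lemma 1 shortens the orbit analysis of [GK, §3]. Lemma 6 adapts the Hermitian-variety argument of [KT]. The integrality argument is modelled on Feit–Higman [FH], and the recognition of the Ree curve is in the spirit of Lauter [L].

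### Standard tools

For a $p$-element $\sigma\ne1$ fixing a point $R$ with local parameter $\pi$, put
$$j_R(\sigma)=\operatorname{ord}_R\bigl((\pi\circ\sigma)/\pi-1\bigr)\ge1.$$
Here $\pi$ may be replaced by any function whose order at $R$ is prime to $p$. The different exponent of $X\to X/\Gamma$ at $R$ is $|\Gamma_R|-1+\sum j_R(\sigma)$, summed over the nontrivial $p$-elements of $\Gamma_R$. These *jumps* $j_R(\sigma)$ are congruent to each other modulo $p$ [Se, IV §2].

We use Artin–Schreier theory, the Hurwitz and Deuring–Shafarevich formulas, and the following facts.

- **Riemann's inequality.** If $k(X)=k(x,x')$, then $g\le(\deg x-1)(\deg x'-1)$.
- **Weil.** A curve over $\mathbb F_n$ has $n^i+1-\sum\alpha^i$ points over $\mathbb F_{n^i}$. Here $\alpha$ runs over the $2g$ eigenvalues of Frobenius on the Jacobian, and $|\alpha|=\sqrt n$.
- **Integrality of conductors** [Se, VI §2]. If an irreducible complex representation of a local Galois group has degree $D$ and upper ramification break $v$, then $Dv\in\mathbb Z$.
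- **Rück–Stichtenoth** [RS]. A curve over $\mathbb F_{r^2}$ of genus $r(r-1)/2$ with $r^3+1$ rational points is the Hermitian curve.

## 2. Theorem B implies Theorem A

Enlarge $S$ to the Sylow $p$-subgroup of $G_P$, and put $q=|S|$. If equality holds after this, nothing was enlarged. The Hurwitz formula reads
$$2g=2q\,g(X/S)+2\sum_{O\ne\{P\}}(q-|O|)+\sum_R\ \sum_{1\ne\sigma\in S_R}(j_R(\sigma)-1),\tag{2.1}$$
where $O$ runs over the $S$-orbits. A short orbit has $q-|O|\ge q-q/p\ge g$.

If $S$ acts freely off $P$, apply Theorem B. The curve $y^3=x^q-x$ has genus $q-1$, so $g\le q-q/p$ forces $q=p$ and equality. This is case (2).

Otherwise (2.1) shows that $g=q-q/p$, that there is exactly one further short orbit, of length $\ell=q/p$, and that all jumps equal $1$. Hence $S$ embeds in $(k,+)$ and is abelian. The points of that orbit therefore have a common stabilizer $C$ of order $p$, which fixes exactly $\ell+1$ points. By (2.1) for $C$, the curve $X/C$ is rational. Thus $X$ is
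$$y^p-y=f(x),$$
where $f$ has $\ell+1$ poles, all simple, and $P$ lies over $\infty$. If $\ell=1$, this is case (1).

Let $\ell>1$. Then $g>(p-1)^2$, so by Riemann's inequality $k(x)$ is the only rational subfield of index $p$. Each element of $G$ therefore induces a Möbius map $\mu$ with $f\circ\mu-\epsilon f=\xi^p-\xi$ for some $\epsilon\in\mathbb F_p^*$ and $\xi\in k(x)$. The left side has only simple poles, so
$$f\circ\mu-\epsilon f\ \text{ is constant}.\tag{2.2}$$

The group $S/C$ acts by translations, transitively on the finite poles. We may therefore assume that these poles form an additive group $U$ of order $\ell$. For a translation, the pole at $\infty$ shows that $\epsilon=1$. So all finite residues agree, and we may write
$$f=bx+c\sum_{a\in U}\frac1{x-a},\qquad bc\ne0.$$

Take an element of $G$ that moves $P$. Multiplying it on both sides by elements of $S$, we obtain $\mu(x)=\kappa/x$. Comparing residues in (2.2) gives
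$$a^2=-\epsilon\kappa\quad(a\in U\setminus\{0\}),\qquad b\kappa=\epsilon c.$$
Hence $\ell\le3$, so $\ell=p=3$. Scale $x$ so that $U=\mathbb F_3$. Then $\kappa=-\epsilon$ and $c=-b$, so $f=b\bigl(x+1/(x^3-x)\bigr)$. This is case (3).

**The converse.** The genera and $p$-ranks follow from the Hurwitz and Deuring–Shafarevich formulas. For $S$ take the group generated by $y\mapsto y+1$ in (1), and by $x\mapsto x+1$ in (2). In (3) take the nine lifts of the translations of $x$ by $\mathbb F_3$; these exist because the right side changes by a constant.

In each case $S$ realizes equality, and its fixed points lie over $x=0$ or $x=\infty$. Those points are moved by the respective automorphisms
$$(x,y)\mapsto(c/x,\,y),\qquad(-1/x,\ y/x^{(p+1)/3}),\qquad(-1/x,\,y).\qquad\square$$

## 3. Functions supported on the orbit of P

Assume from now on the hypotheses of Theorem B. Put $\Omega=GP$, $|G_P|=qh$ and $j(\sigma)=j_P(\sigma)$. By (2.1), $X/S$ is rational and
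$$\lambda:=\sum_{1\ne\sigma\in S}j(\sigma)=q-1+2g,\qquad q+1<\lambda\le3(q-1).\tag{3.1}$$

**Lemma 1.** *We have $|\Omega|=q+1$, so $G$ is doubly transitive on $\Omega$. The smallest orbit outside $\Omega$ has $q\lambda$ points, and its stabilizers have order $w=h(q+1)/\lambda$. Only the identity fixes both a point in $\Omega$ and a point outside it.*

*Proof.* Write $|\Omega|=N=1+bq$ with $b\ge1$. The different exponent of $X\to X/G\cong\mathbb P^1$ at $P$ is $qh-1+\lambda$. If $D$ is the degree of the different outside $\Omega$, the Hurwitz formula gives
$$|G|-D=Nq+(N-1)(2g-2)>0.\tag{3.2}$$
A short orbit contributes at least $|G|/2$ to $D$, and at least $|G|$ if it is wild. So there is at most one short orbit outside $\Omega$, and it is tame. Thus $|G|-D=|G|/w$ is the least size of an orbit outside $\Omega$.

Since $|G|=Nqh$, equation (3.2) becomes
$$N(h-w)=bw(2g-2).$$
As $\gcd(N,b)=1$, we get $b\mid h-w>0$. Hence $b<h$.

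In a suitable coordinate $t$ on $X/S$ with pole under $P$, the cyclic group $G_P/S$ acts by $t\mapsto\zeta t$, with $\zeta$ running over the group $\mu_h$ of $h$-th roots of unity. The set $t(\Omega\setminus\{P\})$ is stable and has $b<h$ elements, so it is $\{0\}$. Thus $b=1$, and (3.2) equals $q\lambda$.

An element of $G_P$ fixing a point outside $\Omega$ has $\zeta=1$. It therefore lies in $S$ and is trivial. $\square$

Keep this $t$, whose divisor is $\Omega-(q+1)P$. Fix $Q\in\Omega\setminus\{P\}$, and let $t_Q$ be a $G$-conjugate of $t$ with pole $Q$. Then $t/t_Q$ has divisor $(q+1)(Q-P)$. So the class of $Q-P$ has finite order $m$, and $m\mid q+1$.

Let $u$ have divisor $m(Q-P)$, and put $u_\sigma=u\circ\sigma$ for $\sigma\in S$. The product $\prod_\sigma u_\sigma$ is a constant multiple of $t^m$.

**Lemma 2.** *We have $\lambda=me$ for an integer $e$. After scaling $u$, the points where $u^e=1$ are exactly those of $\Omega\setminus\{P,Q\}$. The ramification indices of $u$ there are among the $j(\sigma)$.*

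*Proof.* As $t$ is unramified off $P$, the divisor of $dt$ is $(2g-2)P$. So $dt/t$ has divisor $\lambda P-\Omega$, with residue $1$ at each pole. The quotient $(dt_Q/t_Q)/(dt/t)$ therefore has divisor $\lambda(Q-P)$ and equals $1$ on $\Omega\setminus\{P,Q\}$. Hence $m\mid\lambda$, and we can scale $u$ so that
$$dt_Q/t_Q=u^e\,dt/t.\tag{3.3}$$

For distinct $T,T',R\in\Omega$, let $\nu(T,T',R)$ be the ramification index at $R$ of a function with divisor $m(T-T')$. If $R=P$, such a function is $(u_\tau\circ\sigma)/u_\tau$, where $\sigma T=T'$ and $\tau T'=Q$. So $\nu(T,T',P)=j(\sigma)$.

The average of $\nu$ over all triples is thus $\lambda/(q-1)$. By double transitivity, $\sum_R\nu(Q,P,R)=\lambda$. This is the degree of $u^e-1$, which consequently has no other zeros. $\square$

Choose a formal parameter $\pi$ at $P$ with $u=\pi^{-m}$. Put $\varepsilon_\sigma=\pi/(\pi\circ\sigma)$. For $\sigma\ne1$ write
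$$u_\sigma/u=\varepsilon_\sigma^m=1+c_\sigma\pi^{j(\sigma)}+\cdots.$$
Let $j=\min j(\sigma)$. Taking the coefficient of $\pi^j$ in $u_\sigma/u$ is a homomorphism from $S$ onto a nonzero additive group $A\subset k$.

**Lemma 3.** *For all $\sigma\ne1$ we have $c_\sigma^\lambda=1$ and $\varepsilon_\sigma\in\mathbb F_p(A)[[\pi^j]]$.*

*Proof.* The function $u_\sigma/u$ is a constant multiple of a $G$-conjugate of $u$. By Lemma 2, its fibre through $P$ lies in $\Omega$. So all zeros of $u_\sigma-u$ lie in $\Omega\setminus\{P,Q\}$. Comparing divisors and leading coefficients gives
$$(u_\sigma-u)^m=c_\sigma^m\prod_{\tau\ne1}u_\tau^{k_\tau}$$
for some integers $k_\tau\ge0$. Evaluating at $Q$ and raising to the power $e$ gives $c_\sigma^\lambda=1$. Taking $m$-th roots instead gives
$$\varepsilon_\sigma^m=1+c_\sigma\pi^{j(\sigma)}\prod_{\tau\ne1}\varepsilon_\tau^{k_\tau}.\tag{3.4}$$

Put $\Lambda_N=\mathbb F_p(A)[[\pi^j]]+\pi^Nk[[\pi]]$. Suppose that all $\varepsilon_\tau$ lie in $\Lambda_N$, as they do for $N=1$. Since $p\nmid m$, (3.4) shows that $\varepsilon_\sigma\in\Lambda_{N+1}$ whenever $j(\sigma)=j$.

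These $\sigma$ form the complement of a proper subgroup, so they generate $S$. The rule $\varepsilon_{\sigma\tau}(\pi)=\varepsilon_\tau(\pi)\,\varepsilon_\sigma(\pi/\varepsilon_\tau(\pi))$ then puts every $\varepsilon_\sigma$ in $\Lambda_{N+1}$. Induction on $N$ finishes the proof. $\square$

Sections 4 and 5 prove the following.

**Proposition 4.** *If $j=1$, then $X$ is a Hermitian or Ree curve, and $(q+1)/m$ is odd.*

*Proof of Theorem B, given Proposition 4.* By Lemma 3, $j$ divides every $j(\sigma)$. Summing ramification indices over the fibre $u=1$ shows that $j\mid m$. Hence the field $k(X_0):=k(u_\sigma:\sigma\in S)$ lies in $k((\pi^j))$. It is $G$-stable, since it contains all functions with divisor $m(T-T')$ for $T,T'\in\Omega$.

The map $X\to X_0$ is totally ramified at $P$, the only pole of $u$, and hence along $\Omega$. Some $u_\sigma/u-1$ has order exactly $j$ at $P$. Therefore
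$$[k(X):k(X_0)]=j.\tag{3.5}$$

Suppose that $j>1$, so $j\in\{2,3\}$ by (3.1). The group $S$ acts faithfully on $X_0$. Its fixed field has index $j$ in $k(t)$ and contains $t^m$, so it is $k(t^j)$. Since $p\nmid j$, we have $k(X)=k(X_0)(t)$.

The fibres of this cyclic cover have size prime to $p$. So $S$ acts freely on $X_0$ away from the image $P_0$ of $P$. Its jumps at $P_0$ are $j(\sigma)/j$, the least of which is $1$. The genus $g_0$ of $X_0$ satisfies $q-1+2g_0=\lambda/j$.

If $g_0>0$, then $j=2$ by (3.1). Also $p\mid g_0$, because all jumps on $X_0$ are $1$ modulo $p$. So $g_0\ge2$, and Proposition 4 applies to $X_0$. But the function $u$ shows that the order $m_0$ of $Q_0-P_0$ divides $m/2$. Then $(q+1)/m_0$ is even, a contradiction.

So $X_0$ is a line. Choose a coordinate $x$ with divisor $Q_0-P_0$. Then $S$ acts by translations, so $t^j=f(x)$ for a separable additive polynomial $f$ of degree $q$. An element of $G$ swapping $P$ and $Q$ acts as $x\mapsto\kappa/x$ and permutes the nonzero roots of $f$. Hence $x^{q+1}f(\kappa/x)$ is a constant multiple of $f$.

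If $1<p^i<q$, then $q+1-p^i$ is not a power of $p$. So $f$ involves only $x$ and $x^q$. After scaling, $X$ is $t^j=x^q-x$, with $j\mid q+1$. $\square$

## 4. The zeta function when j = 1

Assume that $j=1$. By (3.5), whose proof did not use Proposition 4, the $u_\sigma$ generate $k(X)$. By Lemma 3 we may multiply $\pi$ by a $\lambda$-th root of unity so that $1\in A$. This does not change $u^e=\pi^{-\lambda}$.

**Lemma 5.** *The group $A$ is a field $\mathbb F_n$ with $n<q$. The curve $X$ has a model over $\mathbb F_n$ on which the $u_\sigma$, the points of $\Omega$ and the elements of $G$ are rational. Both $h$ and $e$ divide $n-1$, and $n-1$ divides $\lambda$.*

*Proof.* The group $G_P\cap G_Q$ has order $h$ and scales $u$, so it acts by $\pi\mapsto\zeta\pi$ with $\zeta\in\mu_h$. It normalizes $S$. Hence $A$ is a vector space over $K=\mathbb F_p(\mu_h)$.

Since $\lambda\mid h(q+1)$, Lemma 3 gives $a^{q+1}\in K$ for every $a\in A$. Then also
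$$a+a^q=(a+1)^{q+1}-a^{q+1}-1\in K,$$
so $a$ has degree at most $2$ over $K$. Thus $A$ is $K$ or its quadratic extension. It follows that $h\mid n-1$ and $n-1\mid\lambda$. If $n=q$, all jumps would be $1$ and $g$ would be $0$.

By Lemma 3, $\mathbb F_n(u_\sigma:\sigma\in S)$ lies in $\mathbb F_n((\pi))$, which is linearly disjoint from $k$ over $\mathbb F_n$. This gives the model. Each point of $\Omega$ is the only zero or the only pole of some $u_\sigma$, so it is rational.

For $\gamma\in G$, the function $u_\sigma\circ\gamma$ is a constant times a quotient of two of the functions $1,u_\tau$. Evaluating at a third point of $\Omega$ shows that the constant lies in $\mathbb F_n$. So $\gamma$ is rational.

Finally, $p\nmid e$, and by Lemma 2 every $e$-th root of unity is a value of $u$ on $\Omega$. So $e\mid n-1$. $\square$

Let $F$ be the Frobenius of this model. It commutes with $G$.

**Lemma 6.** *We have $q^2=n^d$ for an integer $d\ge3$, and $F^d$ acts on the Jacobian as $-q$.*

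*Proof.* Put $\mathcal L=\mathcal O(mP)$. For $T\in\Omega$ let $s_T$ be a section of $\mathcal L$ with divisor $mT$. As functions, we take these to be $1$ and the $u_\sigma$. Let $V$ be their span, and put $V^q=\{s^q:s\in V\}$.

*Step 1: a section in $V$ is determined by its restriction to $\Omega$.* Since $\deg\mathcal L=m\le q+1$, this can fail only if $m=q+1$ and $t\in V$.

Suppose that $m=q+1$. Then $e=2$ and $2g=q+3$ by (3.1). All jumps are $1$ modulo $p$, so $p\mid g$, and hence $p=3$. As $u$ is a constant multiple of $t/t_Q$, equation (3.3) gives $u-t\,du/dt=u^3$. The same equation holds for $1$ and every $u_\sigma$. So the linear operator $1-t\,d/dt$ maps $V$ onto $\{s^3:s\in V\}$, which has the same dimension. The operator is thus injective on $V$. It kills $t$, so $t\notin V$.

*Step 2: an invariant form.* Put $\Pi=\prod_Ts_T$, a section of $\mathcal L^{q+1}$. Let $\widetilde G$ be the group of all lifts to $\mathcal L$ of elements of $G$ that fix $\Pi$. It is an extension of $G$ by $\mu_{q+1}$. For $R,T\in\Omega$ define
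$$\beta(R,T)=s_T(R)\otimes(\Pi/s_T)(T)\in\mathcal L_R\otimes\mathcal L_T^{q},$$
where $\mathcal L_R$ is the fibre at $R$. With $\Pi$ fixed, this expression does not depend on the scaling of $s_T$. So $\beta$ is $\widetilde G$-invariant. It vanishes exactly when $R=T$.

Each column $\beta(\cdot,T)$ is a multiple of $s_T|_\Omega$. A Sylow $p$-subgroup of $\widetilde G_R$ acts trivially on the lines $\mathcal L_R$ and $ks_R$, and is transitive on $\Omega\setminus\{R\}$. So each row $\beta(R,\cdot)$ is a nonzero multiple of $s_R^q|_\Omega$.

A matrix with columns in one subspace and rows in another lies in their tensor product. By Step 1, $\beta$ therefore extends uniquely to an element $B(x,y)\in V\otimes V^q$. This $B$ is invariant, and $B(P,\cdot)$ is a nonzero multiple of $s_P^q$.

If the section $B(x,x)$ of $\mathcal L^{q+1}$ is nonzero, its divisor is $G$-invariant. Its degree is $m(q+1)<q\lambda$, because $e\ge2$. By Lemma 1 the divisor is then $m\Omega$. In every case, $B(x,x)$ is, as a function, a constant multiple of $t^m$.

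*Step 3: Frobenius.* For a suitable $c\in k$, the function
$$\Phi(x,y)=B(x,y)^{(q+1)/m}-c\,t(x)t(y)^q$$
vanishes on the diagonal. It has the form $\sum f_i(x)g_i(y)^q$ with $f_i,g_i$ regular off $P$. Hence
$$\Phi(x,y)=\sum f_i(x)\bigl(g_i(y)-g_i(x)\bigr)^q.$$
For fixed $y\ne P$, it vanishes to order at least $q$ at $x=y$. By Step 2 its pole divisor is exactly $(q+1)P$. So there is a point $y'$ with $y'-P\sim-q(y-P)$.

Embed $X$ in its Jacobian by $y\mapsto y-P$. We have shown that multiplication by $-q$ restricts to a morphism $\phi:X\to X$. Pulling back a polarization gives $\deg\phi=q^2$. As $g\ge2$, the Hurwitz formula shows that $\phi$ is purely inseparable. It fixes $\Omega$ pointwise, because $m\mid q+1$.

Comparing divisors, and values at $P$, gives
$$\pi\circ\phi=b\pi^{q^2}\quad(b\in k^*),\qquad (u_\sigma/u)\circ\phi=(u_\sigma/u)^{q^2}.$$
The coefficient of $\pi^{q^2}$ gives $ab=a^{q^2}$ for all $a\in A$. Thus $b=1$ and $\mathbb F_n\subset\mathbb F_{q^2}$. Write $q^2=n^d$; then $d\ge3$ because $n<q$. Finally, $u_\sigma\circ\phi=u_\sigma^{q^2}$ for all $\sigma$, so $\phi=F^d$. $\square$

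**Lemma 7.** *We have $X(\mathbb F_{n^i})=\Omega$ for $1\le i<d$. Moreover, for some integer $r$, either $d=3$ and $r^2=n$, or $d=6$ and $r^2=3n$.*

*Proof.* If $X(\mathbb F_{n^i})\ne\Omega$, then by Lemma 1 it has at least $q+1+q\lambda=q^2+1+2gq$ points. Weil's bound then gives $i\ge d$.

So the trace of $F^i$ is $n^i-q$ for $1\le i<d$. For $i=0$ it is $2g=\lambda+1-q$. Every eigenvalue of $F$ is a $d$-th root of $-q$. By Fourier inversion, $d$ times the multiplicity of $\alpha=\sqrt n\,\exp(\pi\sqrt{-1}/d)$ equals
$$\lambda+\sum_{i=0}^{d-1}(n^i-q)\alpha^{-i}
=\lambda+(q+1)\left(\frac1{1-\bar\alpha}+\frac\alpha{1-\alpha}\right)
=\lambda-\frac{(q+1)(n-1)}{n+1-r},$$
where $r=\alpha+\bar\alpha$. (In this proof $\pi$ is the real number.)

Hence $r$ is rational, and so is an integer. The algebraic integer $r^2/n=4\cos^2(\pi/d)$ is therefore $1$, $2$ or $3$, corresponding to $d=3$, $4$ or $6$. Since $n$ is odd, $2n$ is not a square. $\square$

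## 5. Proof of Proposition 4

Put
$$W=\frac{(q+1)(n-1)}\lambda=w\cdot\frac{n-1}h.$$
By Lemma 5, $W$ is an integer dividing $q+1$, and $(q+1)/m=e(q+1)/\lambda$ divides $W$. In both cases of Lemma 7 we identify $X$ and show that $W=n+1-r$. This number is odd, so the proposition follows.

### 5.1. The case d = 3

Here $n=r^2$ and $q=r^3$. The kernel $S'$ of $S\to A$ has order $r$ and contains every $\sigma$ with $j(\sigma)>1$. By (2.1), $X/S'$ is rational. So there is a function $x$ with pole divisor $rP$ that is unramified off $P$.

A conjugate $x'$ with pole $Q$ is unramified at $P$, where $x$ is totally ramified. Hence $k(X)=k(x,x')$, and $g\le(r-1)^2$. By (3.1),
$$r(n-1)<\lambda<(r+2)(n-1).$$
As $n-1$ divides $\lambda$, we get $\lambda=(r+1)(n-1)$. Thus $W=n+1-r$ and $g=r(r-1)/2$. Since $X$ has $r^3+1$ points over $\mathbb F_{r^2}$, it is Hermitian by [RS].

### 5.2. The case d = 6

Here $p=3$, $n=3n_0^2$, $r=3n_0$ and $q=n^3$.

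**Ramification bounds.** Call a finite Galois $3$-extension $E/\mathbb F_n(t)$ *admissible* if it is unramified off $\infty$ and $t=0$ splits completely. After scaling $t$, the field $\mathbb F_n(X)$ is admissible. A compositum of admissible extensions is admissible.

An admissible extension has constant field $\mathbb F_n$ and is totally ramified at $\infty$. Otherwise an inertia group would lie in a normal subgroup of index $3$, giving a nontrivial unramified cover of $\mathbb P^1$.

Let $\Gamma$ be its Galois group and $v_1<\dots<v_s$ its upper breaks. Put $I_i=[\Gamma:\Gamma^{v_i}]$ and $I_{s+1}=|\Gamma|$. Each graded piece of the filtration embeds in the residue field, so $I_{i+1}/I_i\le n$.

The $i$-th piece is central, of index $I_i$, in the quotient of $\Gamma$ by the next ramification group [Se, IV §2]. Take an irreducible representation of that quotient which is nontrivial on this piece. Its degree $D_i$ is a power of $3$, and
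$$D_i^2\le I_i\le n^{i-1},\qquad D_iv_i\in\mathbb Z.\tag{5.1}$$
So $v_1,v_2,v_3$, when they exist, have denominators dividing $1,n_0,n$ respectively. Consequently
$$v_1\ge1,\qquad v_2\ge1+\frac rn,\qquad v_3\ge v^*:=1+\frac{r+1}n.$$
In particular:

$(*)$ *An admissible extension with no break above $v^*$ has degree at most $n^3$.*

In upper numbering, the Hurwitz formula reads
$$\lambda(E):=|\Gamma|-1+2g(E)=\int_0^\infty\bigl(|\Gamma|-[\Gamma:\Gamma^v]\bigr)\,dv=\sum_i(I_{i+1}-I_i)v_i.\tag{5.2}$$
If $|\Gamma|=n^3$, the part of the integral over $[0,v^*]$ is at least
$$\lambda^*:=(n^3-1)+(n^3-n)\frac rn+(n^3-n^2)\frac1n=(n^2-1)(n+1+r).$$
So an admissible extension of degree $n^3$ with $\lambda(E)=\lambda^*$ has no break above $v^*$. The compositum of two such extensions has no such break either. By $(*)$, *there is at most one such extension.*

The Ree curve is one, with $t=x^n-x$. Its Galois group consists of the maps
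$$(x,y,z)\mapsto(x+a,\ y+a^{n_0}x+b,\ z-a^{n_0}y+a^{2n_0}x+c),\qquad a,b,c\in\mathbb F_n.$$
Its genus is $\frac32n_0(n-1)(n+n_0+1)$ [HP], which gives $\lambda(E)=\lambda^*$.

It remains to prove that $\lambda=\lambda^*$ for $X$. Since $n^3+1=(n+1)(n+1+r)(n+1-r)$, this is the assertion $W=n+1-r$.

**A congruence.** For $X$ we have $v_1=1$ and $I_2=n$. For $i\ge2$, the number $I_i/D_i$ is a power of $3$ that is at least $\sqrt n$, so it is divisible by $r$. By (5.1) and (5.2), $r$ divides
$$2g=\sum_{i\ge2}(I_{i+1}-I_i)(v_i-1).$$
Thus $\lambda\equiv-1$ and $W\equiv1\pmod r$. By (3.1), $n/3\le W<n-1$. So
$$W=n+1-\kappa r\quad\text{for an integer }\kappa\ge1,\qquad\kappa r\le2n/3+1.\tag{5.3}$$

**The integer $w$ is prime to $n+1$.** By Lemma 6, $X(\mathbb F_{q^2})\setminus\Omega$ has exactly $q\lambda$ points. By Lemma 1 it is a single orbit, with tame stabilizers of order $w$. By Lemma 7, $F^2$ acts on it with order $3$ and no fixed point.

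Take $R$ in this orbit and write $F^2R=\gamma R$ with $\gamma\in G$. Then $\gamma$ normalizes $G_R$ and has order $3$ modulo $G_R$. Replacing $\gamma$ by $\gamma^{w^2}$, we may assume that it has order $3$. It then fixes exactly one point of $\Omega$.

The map $\psi=\gamma^{-1}F^2$ fixes $R$ and is purely inseparable of degree $n^2$. For $\eta\in G_R$ we have $\psi\eta=(\gamma^{-1}\eta\gamma)\psi$. The tame group $G_R$ acts faithfully on the cotangent line at $R$, so comparing leading terms gives
$$\gamma^{-1}\eta\gamma=\eta^{n^2}.$$
If $\eta^{n+1}=1$, then $\eta$ commutes with $\gamma$. It therefore fixes a point of $\Omega$ as well as $R$, and $\eta=1$ by Lemma 1. This proves the claim.

**Conclusion.** Now $w$ divides $n^3+1=(n+1)\bigl((n+1)^2-r^2\bigr)$, and $n+1\equiv\kappa r\pmod w$. As $w$ is prime to $n+1$ and to $r$, we get $w\mid\kappa^2-1$.

Also $W/w$ divides $\gcd(n-1,n^3+1)=2$. So $W\mid2(\kappa^2-1)$. But (5.3) gives
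$$0\le2(\kappa^2-1)\le\frac{2(2n/3+1)^2}{3n}-2<\frac n3\le W.$$
Hence $\kappa=1$, and $X$ is the Ree curve. This proves Proposition 4, and with it Theorems B and A. $\square$

## 6. A shortcut if the strict case is quoted

This section is not needed above. If one quotes [GK], as [T] does, then after Section 2 only one case remains: $S$ acts freely off $P$ and $g=q-q/p$. Lemmas 1 and 2 suffice for it.

Since $m$ divides $q+1$ and $\lambda$, it divides $(3p-2)(q+1)-p\lambda=4p-2$. The function $u_\sigma-u$ has pole divisor $(m-j(\sigma))P$, so $j(\sigma)\le m$.

If $g\ge4$, then $m-j(\sigma)\ne3$. Otherwise take $x,x'$ with pole divisors $3P,3Q$. Since $m>3$, we have $3P\not\sim3Q$, so $k(x)\ne k(x')$. Riemann's inequality gives $g=4$. The independent functions $1,x,x',xx'$ then make $3P+3Q$ canonical, hence equivalent to $6P$. This is a contradiction.

*Suppose that $q=p$.* All jumps equal $3$, and $m\ge3$ divides $\gcd(p+1,6)$. So $3\mid p+1$, $g\ge4$ and $m=3$. Each $u_\sigma-u$ is then constant. After scaling, the relation between $\prod u_\sigma$ and $t^3$ becomes $u^p-u=t^3$, which is case (2).

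*Suppose that $q>p$.* Then $p\mid g$, so all jumps are $1$ modulo $p$ by (3.1). Let $s_i$ be the order of the subgroup formed by $1$ and the $\sigma$ with $j(\sigma)>ip$. Then
$$\sum_{i=1}^3(s_i-1)=2(p-1)q/p^2.$$

If $q=p^2$, this forces $(s_1,s_2,s_3)=(p,p,1)$, so $2p+1$ is a jump. Then $m=4p-2$ divides $p^2+1$. Hence $p=3$ and $m-(2p+1)=3$, which was excluded.

If $q>p^2$, reduction modulo $p$ gives $p=3$ and $s_3>1$, so $m=10$. Then $7$ is not a jump, so $s_2=s_3$. Also $q\ge81$, since $10\mid q+1$. Thus $s_1+2s_2\equiv3\pmod9$, which is impossible for powers $s_1\ge s_2\ge3$ of $3$. $\square$

## References

[BCPS] F. Bleher, T. Chinburg, B. Poonen, P. Symonds, *Automorphisms of Harbater–Katz–Gabber curves*, Math. Ann. 368 (2017), 811–836.

[FH] W. Feit, G. Higman, *The nonexistence of certain generalized polygons*, J. Algebra 1 (1964), 114–131.

[GK] M. Giulietti, G. Korchmáros, *Algebraic curves with a large non-tame automorphism group fixing no point*, Trans. Amer. Math. Soc. 362 (2010), 5983–6001. Preprint version: arXiv:0706.2320.

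[HP] J. P. Hansen, J. P. Pedersen, *Automorphism groups of Ree type, Deligne–Lusztig curves and function fields*, J. Reine Angew. Math. 440 (1993), 99–109.

[KOS] W. Kantor, M. O'Nan, G. Seitz, *2-transitive groups in which the stabilizer of two points is cyclic*, J. Algebra 21 (1972), 17–50.

[KT] G. Korchmáros, F. Torres, *Embedding of a maximal curve in a Hermitian variety*, Compositio Math. 128 (2001), 95–113.

[L] K. Lauter, *Deligne–Lusztig curves as ray class fields*, Manuscripta Math. 98 (1999), 87–96.

[RS] H.-G. Rück, H. Stichtenoth, *A characterization of Hermitian function fields over finite fields*, J. Reine Angew. Math. 457 (1994), 185–188.

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[St] H. Stichtenoth, *Über die Automorphismengruppe eines algebraischen Funktionenkörpers von Primzahlcharakteristik I*, Arch. Math. 24 (1973), 527–544.

[T] S. Tafazolian, *Sharp bounds and gap phenomena for large p-subgroups of automorphism groups of curves*, arXiv:2610.05539.

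[T2] S. Tafazolian, *A classification of zero p-rank curves with large automorphism groups in odd characteristic*, arXiv:2609.33185.
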